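\documentclass{amsart}

\newcommand{\Exp}[2]{\ensuremath{\exp_{#1}\!{#2}}}
\newcommand{\integers}{\ensuremath{\mathbf{Z}}}
\def\co{\colon\thinspace}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the connectivity of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{55R80 (54B20 55Q52)}
\keywords{Finite subset spaces, Ran space, lexicographic cells, connectivity}

\begin{abstract}
For a space $X$, let \Exp{k}{X}\ be the space whose points are the subsets
of $X$ with between one and $k$ elements. Tuffley proved that \Exp{k}{X}\ is
$(k-2)$--connected when $X$ is a connected cell complex, and Mostovoy and
Sadykov raised the bound to $k+m-2$ when $X$ is $m$--connected. We give one
short proof of both results, by sorting the points of a subset
lexicographically and counting their free coordinates. The proof uses no
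homology, no induction on the dimension of $X$, and no separate treatment of
graphs.
\end{abstract}

\maketitle

\subsection{Introduction}

Given a topological space $X$ and an integer $k\geq 1$, write \Exp{k}{X}\
for the collection of subsets $\Lambda\subseteq X$ with
$1\leq|\Lambda|\leq k$. It carries the quotient topology of the surjection
\[
X^k\rightarrow\Exp{k}{X},\qquad (x_1,\ldots,x_k)\mapsto\{x_1,\ldots,x_k\},
\]
and is called the $k$th finite subset space of $X$. Maps and homotopies can
be applied to a subset point by point, so the homotopy type of \Exp{k}{X}\
depends only on that of $X$. By a cell complex we mean a CW complex, which
may be infinite.

Tuffley~\cite{vanish} proved the case $m=0$ of the theorem below. He starts
from his earlier results on graphs~\cite{graphs} and inducts on $\dim X$,
using an open cover and the Mayer--Vietoris, van Kampen and Hurewicz
theorems. He also settled the case $m=1$ and conjectured the general one,
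which Mostovoy and Sadykov~\cite{ms} deduced from his results by a second
induction of the same kind.

\begin{theorem}
\label{main.th}
If $X$ is an $m$--connected cell complex, $m\geq 0$, then \Exp{k}{X}\ is
$(k+m-2)$--connected. In particular, \Exp{k}{X}\ is $(k-2)$--connected for
every connected cell complex $X$.
\end{theorem}

We prove this directly, by showing that in the stated range the inclusion
$\Exp{k}{X}\hookrightarrow\Exp{3k}{X}$ is both an isomorphism and zero on
homotopy groups. That it is zero is due to Handel~\cite{handel}, and we
include the brief argument. It is an isomorphism because the larger space is
built from the smaller by attaching cells of high dimension.

This plan was proposed in~\cite{vanish}, where it depends on a conjectured
cell structure for \Exp{k}{X}. The cells we use are also known: they are the
lexicographic cells of Fox and Neuwirth~\cite{fn}, which Tuffley adapted to
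finite subsets of $2$--complexes in~\cite{surfaces}. What we add is the
observation that they need not form a CW complex. It is enough that they can
be attached in some order, and a simple count provides such an order for
every finite complex. Section~\ref{proof.sec} contains the whole proof, and
section~\ref{discussion.sec} relates it to the earlier work and to the
conjecture.

\subsection{Proof of Theorem~\ref{main.th}}
\label{proof.sec}

Apart from the point-set topology of cell
complexes~\cite[Appendix]{hatcher}, we use two textbook
facts~\cite[Section~4.1]{hatcher}.
\begin{enumerate}
\item[(A)]
An $m$--connected cell complex is homotopy equivalent to one with a single
vertex and all other cells of dimension greater than $m$.
\item[(B)]
If $Z$ is obtained from a space $Y$ by attaching a $d$--cell, then
$\pi_i(Y)\rightarrow\pi_i(Z)$ is an isomorphism for $i\leq d-2$.
\end{enumerate}
From now on we assume that $X$ has the form given by~(A), with vertex $v$.
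The space \Exp{k}{X}\ is path-connected, being an image of $X^k$, and we
take $\{v\}$ as its basepoint.

Suppose first that $X$ is finite, and hence compact and metrisable. Give
\Exp{k}{X}\ the Hausdorff metric. Then $X^k\rightarrow\Exp{k}{X}$ is a
continuous surjection from a compact space to a Hausdorff one, so the metric
induces the quotient topology. It follows that
$\Exp{1}{X}\subseteq\Exp{2}{X}\subseteq\cdots$ are nested compact metric
spaces and that taking unions is continuous. The next two lemmas concern
such finite~$X$.

\begin{lemma}
\label{cells.lem}
For $k\geq 2$, the space \Exp{k}{X}\ is obtained from \Exp{k-1}{X}\ by
attaching finitely many cells one after another, each of dimension at least
$k+m-1$.
\end{lemma}

\begin{proof}
Choose a characteristic map $\chi_e\co[0,1]^{\dim e}\rightarrow X$ for each
cell $e$. A point of $X$ equals $\chi_e(t_1,\ldots,t_n)$ for a unique cell
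$e$ and unique coordinates $t_s\in(0,1)$, and we write it as the word
$(e,t_1,\ldots,t_n)$. Its $s$th \emph{prefix}, for $1\leq s\leq n$, is the
word $(e,t_1,\ldots,t_s)$; the vertex has no prefixes. For a $k$--element
set $\Lambda\subseteq X$ put
\begin{align*}
w(\Lambda)&=\text{the sum over $x\in\Lambda$ of the dimension of the open
                  cell containing $x$},\\
d(\Lambda)&=\text{the number of distinct prefixes of points of $\Lambda$}.
\end{align*}
At least $k-1\geq 1$ points of $\Lambda$ differ from $v$. Each of them is a
prefix of itself, and any one of them has at least $m$ shorter prefixes,
which are not points. Hence
\begin{equation}
\label{count.eq}
d(\Lambda)\geq k-1+m.
\end{equation}

\emph{The cells.}
Order the cells of $X$ arbitrarily, order words lexicographically, and list
$\Lambda$ as $x_1<\cdots<x_k$. The \emph{shape} $\sigma$ of $\Lambda$
records the cell $e_a$ of each $x_a$ and, for each pair $a<b$, the first
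place at which the words $x_a$ and $x_b$ differ. There are finitely many
shapes, and $w$ and $d$ depend only on the shape. The words $(e_a,t^a)$,
$1\leq a\leq k$, are the increasing list of a set of shape $\sigma$ if and
only if their coordinates satisfy
\begin{enumerate}
\item[(i)]
$t^a_s=t^b_s$ whenever $x_a$ and $x_b$ have the same $s$th prefix;
\item[(ii)]
$t^a_s<t^b_s$ whenever $a<b$, $e_a=e_b$, and $x_a$, $x_b$ first differ in
coordinate $s$;
\item[(iii)]
$0<t^a_s<1$ for all $a$ and $s$.
\end{enumerate}
The solutions of~(i) form a vector space with one coordinate for each
distinct prefix. In this space (ii) and~(iii) define a non-empty bounded
convex open set, whose closure $D_\sigma$ is therefore a ball of dimension
$d(\sigma)$. The continuous map
\[
\phi_\sigma\co D_\sigma\rightarrow\Exp{k}{X},\qquad
t\mapsto\{\chi_{e_1}(t^1),\ldots,\chi_{e_k}(t^k)\},
\]
takes the interior of $D_\sigma$ bijectively onto the sets of shape
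$\sigma$.

\emph{Their boundaries.}
Let $t\in\partial D_\sigma$, so that (i) holds and some inequality in (ii)
or~(iii) has become an equality. Suppose that $\phi_\sigma(t)$ still has $k$
elements. If there is an equality in~(iii), then some point has moved to a
cell of lower dimension and none to a cell of higher dimension, so $w$ has
decreased. Otherwise the points of $\phi_\sigma(t)$ are the words
$(e_a,t^a)$, and $w$ is unchanged. In that case equal prefixes have stayed
equal by~(i), while the equality in~(ii) has merged two distinct prefixes,
so $d$ has decreased.

\emph{Attaching them.}
List the shapes as $\sigma_1,\ldots,\sigma_N$ in order of increasing $w$,
and for equal $w$ in order of increasing $d$. Let $Y_r$ consist of
\Exp{k-1}{X}\ and the sets of shapes $\sigma_1,\ldots,\sigma_r$, so that
$Y_0=\Exp{k-1}{X}$ and $Y_N=\Exp{k}{X}$. We have shown that
$\phi_{\sigma_r}$ takes $\partial D_{\sigma_r}$ into $Y_{r-1}$, and so it
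gives a continuous bijection
\[
Y_{r-1}\cup_{\phi_{\sigma_r}}D_{\sigma_r}\rightarrow Y_r.
\]
The source is compact by induction on $r$ and the target is Hausdorff, so
this is a homeomorphism. The bound on dimensions is~\eqref{count.eq}.
\end{proof}

The second lemma is Handel's~\cite{handel}, with $3k$ in place of his
$2k+1$. The proof is a form of the usual argument from the idempotence of
union, found also in~\cite[Section~3.4.1]{bd}.

\begin{lemma}
\label{zero.lem}
The inclusion $\Exp{k}{X}\hookrightarrow\Exp{3k}{X}$ is zero on $\pi_i$ for
all $i\geq 1$.
\end{lemma}

\begin{proof}
Given a based map $\alpha\co S^i\rightarrow\Exp{k}{X}$, the map
$(x,y,z)\mapsto\alpha(x)\cup\alpha(y)\cup\alpha(z)$ induces a homomorphism
\[
h\co\integers^3=\pi_i(S^i\times S^i\times S^i)\rightarrow\pi_i(\Exp{3k}{X}).
\]
Each of $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,0)$ is sent to the class
$\beta$ of $x\mapsto\alpha(x)\cup\{v\}$. Thus $\beta+\beta=\beta$, so
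$\beta=0$ and $h=0$. But $h(1,1,1)$ is the class of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.th} for finite $X$]
Let $1\leq i\leq k+m-2$. By Lemma~\ref{cells.lem}, applied to
$k+1,\ldots,3k$, the space \Exp{3k}{X}\ is obtained from \Exp{k}{X}\ by
successively attaching cells of dimension at least $k+m\geq i+2$. The map
$\pi_i(\Exp{k}{X})\rightarrow\pi_i(\Exp{3k}{X})$ is therefore an isomorphism
by~(B). It is zero by Lemma~\ref{zero.lem}, so $\pi_i(\Exp{k}{X})=0$.
\end{proof}

As in~\cite{vanish}, compactness reduces the general case to the finite one.

\begin{proof}[Proof of Theorem~\ref{main.th} for infinite $X$]
Let $\alpha\co S^i\rightarrow\Exp{k}{X}$ be a based map, with
$1\leq i\leq k+m-2$. Suppose that $\bigcup_x\alpha(x)$ contains points
$p_1,p_2,\ldots$ lying in distinct open cells. Each set
$P_n=\{p_n,p_{n+1},\ldots\}$ is closed, since it meets every closed cell in
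a finite set. The sets $\Exp{k}{(X\setminus P_n)}$ then form an increasing
open cover of \Exp{k}{X}, no member of which contains the compact set
$\alpha(S^i)$. This is impossible.

Hence $\alpha(S^i)\subseteq\Exp{k}{A}$ for a finite subcomplex $A$, which
again has the form given by~(A). The quotient and subspace topologies on
\Exp{k}{A}\ agree, because its preimage $A^k$ is closed in $X^k$. By the
finite case $\alpha$ is null-homotopic already in \Exp{k}{A}.
\end{proof}

\subsection{Discussion}
\label{discussion.sec}

Lexicographic cells were introduced for configurations in the plane by Fox
and Neuwirth~\cite{fn}. In higher dimensional Euclidean spaces they are
indexed by trees, and the dimension of a cell is the number of edges of its
tree; see Vassiliev~\cite{vassiliev} or Giusti and Sinha~\cite{gs}. Our
prefixes are these edges. Looijenga and Stavrou~\cite{ls} use the same
stratification, with the corresponding lower bound on dimensions, for
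ordered configurations in the complement of the vertex of a finite
one-vertex complex.

The closest precedents for Lemma~\ref{cells.lem} are Tuffley's CW structures
on the finite subset spaces of graphs~\cite[Lemma~1]{graphs} and of
$2$--complexes~\cite[Theorem~6]{surfaces}. The latter paper combines the
cells with Handel's theorem just as we do, and its section~2.4 outlines a
construction in higher dimensions. To obtain a CW structure for
$2$--complexes it chooses special characteristic maps and examines each kind
of face in turn. That work also yields a chain complex for computing
homology, but Theorem~\ref{main.th} does not require it.

The conjecture in~\cite{vanish} concerns a finite $n$--complex with $c$
components and one vertex in each. It predicts a cell structure on
\Exp{k}{X}\ in which the cells outside \Exp{k-1}{X}\ have dimensions between
$k-c$ and $nk$. Our argument gives these bounds, provided that the attaching
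maps are not required to be cellular.

\begin{theorem}
\label{general.th}
Let $X$ be a finite $n$--complex with $c$ vertices, and let $k\geq 2$. Then
\Exp{k}{X}\ is obtained from \Exp{k-1}{X}\ by attaching finitely many cells
one after another, each of dimension at least $k-c$ and at most $nk$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{cells.lem}, the assumption~(A) on the cells of
$X$ was used only for~\eqref{count.eq}. Every point other than a vertex is a
prefix of itself, so in its place we have
$k-c\leq d(\Lambda)\leq w(\Lambda)\leq nk$.
\end{proof}

We do not claim the conjecture for CW structures in the strict sense, and a
final example shows that our cells can fail to form one. Let $S^2$ have one
vertex and one $2$--cell $e$, and form $X$ by attaching the cube $[0,1]^3$
along the map $(t_1,t_2,t_3)\mapsto\chi_e(t_3,t_3)$ of its boundary. Three
points of the $3$--cell that share their first two coordinates have
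$(w,d)=(9,5)$. As the common first coordinate tends to $0$ they land on the
diagonal of $e$, where $(w,d)=(6,6)$. Thus the boundary of a $5$--cell of
\Exp{3}{X}\ meets an open $6$--cell. This is why the cells are ordered by
$w$ first and by dimension second.

\end{document}
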